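# A short, self-contained proof of the limit theorems for importance sampling with multiple Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy, Tan and Flegal gave central limit theorems and strongly consistent batch means variance estimators for reverse logistic regression and for generalized importance sampling, using polynomially ergodic Markov chains. We give an elementary proof of their three theorems. It needs neither a strong invariance principle nor any differentiation of a variance estimator. It covers every batch size exponent in $(0,1)$, allows data-dependent batch sizes, and requires $2+\delta$ moments in place of $4+\delta$.

## 1. Previous results and what is new

The estimators considered here were studied for independent samples by Vardi [17] and by Gill, Vardi and Wellner [7]. Geyer [6], Buta and Doss [3], Doss and Tan [5], and Tan, Doss and Hobert [16] treated Markov chain samples. Roy, Tan and Flegal [15, Theorems 1–3] weakened geometric ergodicity to polynomial ergodicity and supplied batch means standard errors. Later, Roy and Evangelou [14] added spectral variance estimators. Li, Van Koten, Dinner and Thiede [10] derived a central limit theorem (CLT) for the one-stage estimator, assuming a CLT for the underlying averages.

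The proof in [15] takes parts of its likelihood analysis from [3, 5] and the Markov chain CLT from [8]. Its treatment of standard errors has two heavy components.

1. Consistency of batch means for a fixed function is imported from Vats, Flegal and Jones [18]. Their result rests on the Kuelbs–Philipp strong approximation of mixing sequences by Brownian motion [9].
2. To insert estimated parameters, each batch means estimator is differentiated, and the derivatives are controlled by further batch means limit theorems. This is done for each of the three theorems.

Strong approximation also restricts the batch size. An approximation error $n^{1/2-\lambda}$ handles $b=\lfloor n^\beta\rfloor$ only for $\beta>1-2\lambda$ [18, Theorem 2], whereas [15] states its results for all $0<\beta<1$. The explicit approximation rates of Banerjee and Vats [2] and of Pengel, Yang and Zhou [12] still leave a positive lower bound on $\beta$ for polynomially ergodic chains. Atchadé [1] avoids strong approximation by a martingale method, but treats lag-window estimators under geometric ergodicity.

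**What is new.** We replace both components by short arguments.

1. We truncate the squared batch sums and condition each on the past two batches back. The ergodic theorem controls the conditional means, and Azuma's inequality controls the fluctuations. A dyadic decomposition removes the truncation.
2. The square root of a batch means estimator is a seminorm. A parameter error $\Delta$ therefore changes it by $O(\sqrt b\,\Delta)$, which is already negligible.

This proves the theorems of [15] for the whole stated range of $\beta$, under weaker moment conditions. I know of no earlier argument that covers this whole range.

We also prove the CLT and the moment inequality that we need. Beyond elementary probability and calculus, we use three textbook results.

* **Ergodic theorem.** If a chain with invariant law $\pi$ is stationary and ergodic, or is positive Harris with any initial law, then $n^{-1}\sum_{i\le n}f(X_i)\to\pi f$ a.s. for $f\in L^1(\pi)$ [11, Chapter 17].
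* **Lyapunov's CLT.** Row sums of independent centered variables converge in law to $N(0,\sigma^2)$ if their variances tend to $\sigma^2\ge0$ and the sums of the $r$th absolute moments of the terms tend to $0$ for some $r>2$.
* **Azuma's inequality.** A sum of at most $h$ martingale differences, each bounded by $T$ in absolute value, exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2hT^2))$.

## 2. Statement

### Chains and batch means

Write $\pi F=\int F\,d\pi$. A chain with kernel $K$ and invariant law $\pi$ is *polynomially ergodic of order* $\alpha$ if
$$
\sup_A|K^t(x,A)-\pi(A)|\le W(x)t^{-\alpha}\qquad\text{for all }x\text{ and all }t\ge1, \tag{1}
$$
where $W$ is finite and $\pi W<\infty$. Call a vector-valued function $F$ *admissible* for the chain if (1) holds and, for some $\delta>0$,
$$
\pi|F|^{2+\delta}<\infty\quad\text{and}\quad\alpha>1+2/\delta .
$$
If $\alpha>1$, every bounded function is admissible. With covariances computed under stationarity, put
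$$
\Sigma(F)=\operatorname{Var}F(X_1)+\sum_{t\ge1}\big\{\operatorname{Cov}(F(X_1),F(X_{1+t}))+\operatorname{Cov}(F(X_{1+t}),F(X_1))\big\}.
$$

Given $n$ observations and a batch size $b$, let $h=\lfloor n/b\rfloor$. Let $\bar F_j$ be the average of $F(X_i)$ over $I_j=\{(j-1)b+1,\dots,jb\}$, and let $\bar F$ be the average of $\bar F_1,\dots,\bar F_h$. The batch means estimator is
$$
\hat\Sigma(F)=\frac b{h-1}\sum_{j=1}^h(\bar F_j-\bar F)(\bar F_j-\bar F)^\top .
$$
Fix $\varepsilon\in(0,1/2)$. Each chain may use any batch size, possibly data-dependent, that satisfies
$$
n^\varepsilon\le b\le n^{1-\varepsilon} \tag{2}
$$
once its length $n$ is large. By choice of $\varepsilon$, this includes $b=\lfloor n^\beta\rfloor$ for every $0<\beta<1$.

### The sampling scheme

Let $\pi_l=\nu_l/m_l$, $0\le l\le k$, be probability densities with respect to $\mu$, with $\nu_l$ known and $m_l$ unknown. The target is $\pi_0$. We estimate
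$$
d=(m_2/m_1,\dots,m_k/m_1),\qquad u=m_0/m_1,\qquad \eta=\pi_0f .
$$
In each of two stages we run one chain for each of $\pi_1,\dots,\pi_k$. All chains are independent, and their initial laws are arbitrary.

We spell out the standing conventions that [15] leaves implicit. So that the estimators are defined, $\sum_{l\ge1}\nu_l>0$ on the state space, and the $l$th first-stage chain stays in $\{\nu_l>0\}$. We also need the usual overlap condition [6, 7]: the graph on $\{1,\dots,k\}$ that joins $l$ and $s$ when $\mu\{\nu_l\nu_s>0\}>0$ is connected. This condition is necessary. Without it, shifting the coordinates of $\zeta$ in one component leaves the function $p_\zeta$ below unchanged a.e., and $d$ is not identified.

The second-stage chains $X^{(l)}$ have lengths $n_l\to\infty$ and weights $a_l>0$, with $n=\sum n_l$ and $n_l/n\to s_l>0$. Define
$$
PF=\sum_{l=1}^k a_l\,\pi_lF,\qquad P_nF=\sum_{l=1}^k\frac{a_l}{n_l}\sum_{i=1}^{n_l}F(X_i^{(l)}),
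$$
$$
\Gamma(F)=\sum_{l=1}^k\frac{a_l^2}{s_l}\Sigma_l(F),\qquad \hat\Gamma(F)=\sum_{l=1}^k\frac{a_l^2}{s_l}\hat\Sigma_l(F),
$$
where $\Sigma_l$ and $\hat\Sigma_l$ refer to the $l$th chain.

The first-stage chains $\tilde X^{(l)}$ have lengths $N_l\to\infty$ and weights $\tilde a_l>0$ summing to one, with $N=\sum N_l$ and $N_l/N\to\tilde s_l>0$. Denote the corresponding four objects by $\tilde P,\tilde P_N,\Omega,\hat\Omega$. Using the actual proportions in place of $s_l$ or $\tilde s_l$ in the estimators changes no limit.

**Stage 1.** Let $p_\zeta(x)$ be the vector with entries $p_{\zeta,l}(x)=\nu_l(x)e^{\zeta_l}/\sum_{s=1}^k\nu_s(x)e^{\zeta_s}$. Let $\hat\zeta$ maximize
$$
\ell(\zeta)=\sum_{l=1}^k\frac{\tilde a_l}{N_l}\sum_{i=1}^{N_l}\log p_{\zeta,l}(\tilde X_i^{(l)})
$$
over $H=\{\zeta\in\mathbb R^k:\sum\zeta_l=0\}$. Set $\hat\zeta=0$ if there is no unique maximizer. Put
$$
\hat d=g(\hat\zeta),\qquad g(\zeta)=\big(e^{\zeta_1-\zeta_j}\tilde a_j/\tilde a_1\big)_{j=2}^k .
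$$
Then $d=g(\zeta_0)$, where $\zeta_0$ is the orthogonal projection of $(\log(\tilde a_l/m_l))_l$ onto $H$. Let $D^\top$ and $\hat D^\top$ be the Jacobians of $g$ at $\zeta_0$ and $\hat\zeta$. With $\dagger$ denoting the Moore–Penrose inverse, put
$$
A_\zeta=\operatorname{diag}(p_\zeta)-p_\zeta p_\zeta^\top,\qquad B=\tilde PA_{\zeta_0},\qquad \hat B=\tilde P_NA_{\hat\zeta},
$$
$$
V=D^\top B^\dagger\,\Omega(p_{\zeta_0})\,B^\dagger D,\qquad
\hat V=\hat D^\top\hat B^\dagger\,\hat\Omega(p_{\hat\zeta})\,\hat B^\dagger\hat D .
$$

**Stage 2.** For positive $z=(z_2,\dots,z_k)$, with $z_1=1$, let
$$
u_z=\frac{\nu_0}{\sum_{s=1}^k a_s\nu_s/z_s},\qquad F_z=(fu_z,\ u_z)^\top .
$$
The estimators are $\hat u=P_nu_{\hat d}$ and $\hat\eta=P_n(fu_{\hat d})/\hat u$. Let $\dot F_z$ be the Jacobian of $F_z$ in $z$, and put
$$
J=P\dot F_d,\qquad \hat J=P_n\dot F_{\hat d},\qquad w=(1,-\eta)^\top/u,\qquad \hat w=(1,-\hat\eta)^\top/\hat u .
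$$
Let $c^\top$ and $\hat c^\top$ be the second rows of $J$ and $\hat J$, and let $e=J^\top w$ and $\hat e=\hat J^\top\hat w$.

**Theorem.**

1. *If the first-stage chains are positive Harris, then almost surely $\ell$ has a unique maximizer on $H$ once $\min_lN_l$ is large, and $\hat d\to d$. No condition on the ratios $N_l/N$ is needed. If the $\nu_l$, $l\ge1$, have a common support, there is a unique maximizer for every sample.*

2. *If the first-stage chains are polynomially ergodic of order $\alpha>1$, then $\sqrt N(\hat d-d)\Rightarrow N(0,V)$ and $\hat V\to V$ a.s.*

*For the remaining parts, assume the hypothesis of part 2 and $n/N\to q\in[0,\infty)$.*

3. *If $u_d$ is admissible for each second-stage chain, then*
$$
\sqrt n(\hat u-u)\Rightarrow N\big(0,\ q\,c^\top Vc+\Gamma(u_d)\big),
$$
*and $q\,\hat c^\top\hat V\hat c+\hat\Gamma(u_{\hat d})$ converges a.s. to this variance.*

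4. *If $F_d$ is admissible for each second-stage chain, then*
$$
\sqrt n(\hat\eta-\eta)\Rightarrow N\big(0,\ q\,e^\top Ve+w^\top\Gamma(F_d)w\big),
$$
*and $q\,\hat e^\top\hat V\hat e+\hat w^\top\hat\Gamma(F_{\hat d})\hat w$ converges a.s. to this variance.*

Parts 1 and 2 give Theorem 1 of [15]. Parts 3 and 4 give its Theorems 2 and 3, where $\Gamma(u_d)$ is called $\tau^2$ and $w^\top\Gamma(F_d)w$ is called $\rho$. The moment and mixing hypotheses of those theorems imply admissibility.

## 3. One chain

**Proposition.** *Let $F$ be admissible for a chain with any initial law. Then the series $\Sigma(F)$ converges absolutely, and the following hold for $S_n=\sum_{i\le n}(F(X_i)-\pi F)$.*

* **(a)** $S_n/\sqrt n\Rightarrow N(0,\Sigma(F))$.
* **(b)** $S_n=O(\sqrt n\log^2n)$ *a.s.*
* **(c)** $\hat\Sigma(F)\to\Sigma(F)$ *a.s., uniformly over $b$ satisfying (2).*
* **(d)** *If random functions $F_n$ satisfy $|F_n-F|\le\Delta_n(1+|F|)$ pointwise, with $b\Delta_n^2\to0$ a.s., then $\hat\Sigma(F_n)\to\Sigma(F)$ a.s.*

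**Proof.** For scalar $\psi$, the quantity $\hat\Sigma(\psi)^{1/2}$ is a seminorm of the vector $(\psi(X_i))_{i\le n}$. When $h\ge2$ we have $n\le3b(h-1)$. Dropping the centering and applying Cauchy–Schwarz gives
$$
\hat\Sigma(\psi)\le\frac3n\sum_{j=1}^h\Big(\sum_{i\in I_j}\psi(X_i)\Big)^2\le\frac{3b}n\sum_{i=1}^n\psi(X_i)^2 . \tag{3}
$$

**Reductions.** By Cramér–Wold and polarization, it suffices to prove (a)–(c) for a scalar function $f$ with $\pi f=0$. Write $\sigma^2=\Sigma(f)$.

We may also assume stationarity. Changing finitely many terms changes $S_n$ by $O(1)$. By the first inequality in (3), it changes $\hat\Sigma(f)^{1/2}$ by $O(n^{-1/2})$, uniformly in $b$. Thus (b) and (c) are tail events. The law of $(X_i)_{i>t}$ is within total variation distance $E\min\{1,W(X_1)t^{-\alpha}\}\to0$ of its stationary law, so tail events have their stationary probabilities. For (a), discard the first $t$ terms, let $n\to\infty$, and then let $t\to\infty$.

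The stationary chain is ergodic by (1), so the same tail argument gives the ergodic theorem for any initial law.

Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$, trivial for $i\le0$. If $i\ge1$ and $Y\in[0,T]$ is a function of $(X_j)_{j\ge i+t}$, then (1) and the Markov property give
$$
|E[Y\mid\mathcal F_i]-EY|\le T\,W(X_i)\,t^{-\alpha}. \tag{4}
$$

**Step 1: a moment bound.** We show that, for some $r>2$,
$$
E|S_n|^r\le Cn^{r/2}\qquad\text{and}\qquad ES_n^2/n\to\sigma^2 . \tag{5}
$$
Such bounds go back to Yokoyama [19]. We use the method of Rio [13] and of Dedecker and Doukhan [4].

Put $\kappa=2+\delta$. Admissibility says $\alpha(1-2/\kappa)>1$, so we can choose $r\in(2,\kappa)$ with $\theta:=\alpha(2/r-2/\kappa)>1$. Define $s\in(1,\kappa)$ by $1/s+1/\kappa=2/r$.

Split $f$ into its parts on $\{|f|\le M\}$ and $\{|f|>M\}$, and apply $K^t-\pi$ to each. Using (1) for the first part and the contractivity of $K^t$ on $L^s(\pi)$ for the second, we get
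$$
\|K^tf\|_s\le2M\|\min(1,Wt^{-\alpha})\|_s+2\|f1_{\{|f|>M\}}\|_s\le C\big(Mt^{-\alpha/s}+M^{1-\kappa/s}\big).
$$
Taking $M=t^{\alpha/\kappa}$ gives $\|K^tf\|_s=O(t^{-\theta})$. By Hölder's inequality,
$$
G:=|f|\sum_{t\ge0}|K^tf|\in L^{r/2}(\pi).
$$
In particular, the covariance series converges absolutely, and hence $ES_n^2/n\to\sigma^2$.

Let $\phi(y)=|y|^r$. Convexity and summation by parts give
$$
\phi(S_n)\le\sum_{i=1}^n\phi'(S_i)f(X_i)=\sum_{i=1}^n\big(\phi'(S_i)-\phi'(S_{i-1})\big)(S_n-S_{i-1}).
$$
In the last sum, the first factor is $\mathcal F_i$-measurable and at most $r^2(|S_{i-1}|+|S_i|)^{r-2}|f(X_i)|$ in absolute value. The second factor has conditional mean $\sum_{t=0}^{n-i}K^tf(X_i)$ given $\mathcal F_i$. With $R_n=\max_{i\le n}\|S_i\|_r<\infty$, Hölder's inequality yields
$$
E|S_n|^r\le r^2n(2R_n)^{r-2}\|G\|_{r/2}.
$$
The right side is nondecreasing in $n$, so it also bounds $R_n^r$. Thus $R_n^2\le Cn$, which proves (5).

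**Step 2: proof of (a).** We use Bernstein's blocks. Let $t=\lfloor n^{1/5}\rfloor$. In $\{1,\dots,n\}$ take $t$ blocks of length $L=\lfloor n/t\rfloor-t$, separated by gaps of length $t$. At most $t^2+t$ indices are omitted, and they contribute $o(\sqrt n)$ to $S_n$ in $L^1$.

Apply (4) to one block at a time. The joint characteristic function of the block sums then differs by $O(t\cdot t^{-\alpha})=o(1)$ from that of $t$ independent copies of $S_L$. By (5),
$$
t\,ES_L^2/n\to\sigma^2,\qquad t\,E|S_L|^r/n^{r/2}=O(t^{1-r/2})\to0 .
$$
Lyapunov's CLT gives (a).

**Step 3: a bound for all batches at once, and (b).** We use the dyadic decomposition of Rademacher and Menshov. Write $S(I)=\sum_{i\in I}f(X_i)$. A dyadic interval is a set $Q=\{j2^v+1,\dots,(j+1)2^v\}$ with $j,v\ge0$. Put
$$
U_n=\sum_{\text{dyadic }Q\subset\{1,\dots,n\}}|Q|^{1-r/2}\,|S(Q)|^r .
$$
By (5), $EU_{2^v}\le C(v+1)2^v$. So $\sum_vU_{2^v}/(2^v(v+1)^3)$ has finite mean and is finite a.s. Since $U_n$ is nondecreasing, $U_n=O(n\log^3n)$ a.s.

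Each interval in $\{1,\dots,n\}$ is the disjoint union of its maximal dyadic subintervals, and there are at most two of each length. By Hölder's inequality, almost surely and uniformly in $1\le b\le n$,
$$
\sum_{j=1}^h|S(I_j)|^r\le(2+2\log_2n)^{r-1}\,b^{r/2-1}\,U_n=O\big(b^{r/2-1}\,n\log^{r+2}n\big). \tag{6}
$$
The case $b=n$ gives (b).

**Step 4: proof of (c).** Let $T=n^\gamma$, where $0<\gamma<\varepsilon\min\{1/2,\alpha-1\}$. Put
$$
Z_j=S(I_j)^2/b,\qquad Y_j=\min(Z_j,T),\qquad Y_j'=E[Y_j\mid\mathcal F_{(j-2)b}] .
$$
Then
$$
\frac1h\sum_jZ_j-\sigma^2=\frac1h\sum_j(Z_j-Y_j)+\frac1h\sum_j(Y_j-Y_j')+\frac1h\sum_j(Y_j'-EY_1)+(EY_1-\sigma^2).
$$
We show that each of the four terms tends to zero a.s., uniformly over (2). Note that $h\ge n/(2b)\ge n^\varepsilon/2$ and $0\le Z_j-Y_j\le T^{1-r/2}Z_j^{r/2}$.

* The first term is $O(T^{1-r/2}\log^{r+2}n)$ by (6).

* The summands of the second term with even $j$ are martingale differences bounded by $T$, and so are those with odd $j$. By Azuma's inequality, the term exceeds $2y$ in absolute value with probability at most
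$$
4\exp\big(-y^2h/(2T^2)\big)\le4\exp\big(-y^2n^{\varepsilon-2\gamma}/4\big).
$$
For each $y>0$ this is summable over all pairs $(n,b)$ satisfying (2). Apply Borel–Cantelli.

* In the third term the summands with $j\le2$ vanish. By (4) and the ergodic theorem, its absolute value is at most
$$
\frac{Tb^{-\alpha}}h\sum_{i=1}^nW(X_i)=O(Tb^{1-\alpha})=O\big(n^{\gamma-\varepsilon(\alpha-1)}\big).
$$

* The fourth term equals $ES_b^2/b-\sigma^2+O(T^{1-r/2})$, which tends to zero by (5).

Finally,
$$
\hat\Sigma(f)=\frac h{h-1}\Big(\frac1h\sum_jZ_j-\frac{S_{hb}^2}{h^2b}\Big),
$$
and $S_{hb}^2/(h^2b)=O(h^{-1}\log^4n)\to0$ by (b). This proves (c).

**Step 5: proof of (d).** For a unit vector $v$, the seminorm property, (3) and the ergodic theorem give
$$
\Big|\hat\Sigma(v^\top F_n)^{1/2}-\hat\Sigma(v^\top F)^{1/2}\Big|^2\le3b\Delta_n^2\cdot\frac1n\sum_{i=1}^n(1+|F(X_i)|)^2\to0\quad\text{a.s.}
$$
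Now use (c) and polarization. ∎

## 4. Proof of the Theorem

The use of concavity follows [6, 7], and the separation of the two stages follows [3]. Limits and $O(\cdot)$, $o(\cdot)$ bounds hold almost surely, except for those marked $\Rightarrow$.

### Part 1

Differentiation gives
$$
\nabla\ell(\zeta)=\tilde a-\tilde P_Np_\zeta\in H,\qquad-\nabla^2\ell(\zeta)=\tilde P_NA_\zeta,\qquad
v^\top A_\zeta v=\sum_{l<s}p_{\zeta,l}\,p_{\zeta,s}(v_l-v_s)^2 . \tag{7}
$$
Thus $\ell$ is concave, and the overlap condition makes $B$ positive definite on $H$. Since $p_{\zeta_0,l}=\tilde a_l\pi_l/\sum_s\tilde a_s\pi_s$, we have $\tilde Pp_{\zeta_0}=\tilde a$. The ergodic theorem therefore gives
$$
\xi_N:=\nabla\ell(\zeta_0)=(\tilde P-\tilde P_N)p_{\zeta_0}\to0,\qquad \tilde P_NA_{\zeta_0}\to B .
$$

The Jacobian of $p_\zeta$ is $A_\zeta$, whose entries are bounded by one. So $p_\zeta$ and $A_\zeta$ are Lipschitz in $\zeta$, uniformly in $x$. Hence there are $\lambda>0$ and a fixed closed ball in $H$ centered at $\zeta_0$ such that, eventually, $v^\top(\tilde P_NA_\zeta)v\ge\lambda|v|^2$ for all $\zeta$ in the ball and all $v\in H$. On this ball,
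$$
\ell(\zeta_0+v)-\ell(\zeta_0)\le|\xi_N||v|-\lambda|v|^2/2 .
$$
Eventually the right side is negative on the boundary, so the maximum over the ball is attained in its interior. By concavity this point is a global maximizer, and by strict concavity on the ball it is the only one. The same inequality gives
$$
|\hat\zeta-\zeta_0|\le2|\xi_N|/\lambda\to0. \tag{8}
$$
Therefore $\hat d\to d$.

With a common support, (7) makes $\ell$ strictly concave on $H$ for every sample. Also $\ell(\zeta)\to-\infty$ as $|\zeta|\to\infty$ in $H$, because all its terms are nonpositive and those belonging to the smallest coordinate of $\zeta$ tend to $-\infty$. So a unique maximizer always exists.

### Part 2

The argument above used only the ergodic theorem, so it applies here. Since $\nabla\ell(\hat\zeta)=0$,
$$
\xi_N=\bar B(\hat\zeta-\zeta_0),\qquad\text{where }\ \bar B=\int_0^1\tilde P_NA_{\zeta_0+t(\hat\zeta-\zeta_0)}\,dt .
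$$
The Lipschitz bound and (8) give $\bar B\to B$ and $\hat B\to B$. These matrices are symmetric, annihilate constant vectors, and are eventually invertible on $H$. Their Moore–Penrose inverses are their inverses on $H$, extended by zero, and so converge to $B^\dagger$. Hence
$$
\hat d-d=\big(D^\top B^\dagger+o(1)\big)\xi_N .
$$

The function $p_{\zeta_0}$ is bounded and therefore admissible. By (a) and independence of the chains, $\sqrt N\xi_N\Rightarrow N(0,\Omega(p_{\zeta_0}))$. This gives the CLT for $\hat d$.

By (b) and (8),
$$
\Delta:=|\hat\zeta-\zeta_0|+|\hat d-d|=O(N^{-1/2}\log^2N).
$$
Together with (2), this shows that
$$
b\Delta^2\to0\quad\text{for the batch size }b\text{ of any chain of length }O(N). \tag{9}
$$
Since $|p_{\hat\zeta}-p_{\zeta_0}|\le C\Delta$, statement (d) gives $\hat\Omega(p_{\hat\zeta})\to\Omega(p_{\zeta_0})$. Also $\hat D\to D$, so $\hat V\to V$.

### Parts 3 and 4

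Suppose $F_d$ is admissible. For part 3, take $f=0$. Since $\sum_sa_s\nu_s/d_s=m_1\sum_sa_s\pi_s$, we have $PF_d=(u\eta,u)^\top$. Also
$$
\frac{\partial F_z}{\partial z_j}=\frac{F_z}{z_j}\cdot\frac{a_j\nu_j/z_j}{\sum_sa_s\nu_s/z_s}.
$$
The last fraction lies in $[0,1]$, so $|\dot F_d|\le C|F_d|$.

Moving from $d$ to a nearby $z$ multiplies each term $a_s\nu_s/d_s$, and hence their sum, by $1+O(|z-d|)$, uniformly in $x$. It therefore multiplies each entry of $F_d$ and $\dot F_d$ by such a factor. Thus
$$
|F_z-F_d|+|\dot F_z-\dot F_d|\le C|z-d|\,|F_d|\qquad\text{for }z\text{ near }d. \tag{10}
$$
By (10) and the ergodic theorem, $P_n\dot F_z\to J$ uniformly for $z$ on the segment from $d$ to $\hat d$. In particular $\hat J\to J$, and integration along the segment gives
$$
P_nF_{\hat d}-PF_d=(P_n-P)F_d+(J+o(1))(\hat d-d).
$$
It follows that $P_nF_{\hat d}\to PF_d$, and hence $\hat w\to w$.

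The vectors $(P_n-P)F_d$ and $\hat d-d$ come from different stages and are independent. By (a), part 2 and Slutsky's lemma,
$$
\sqrt n\,(P_nF_{\hat d}-PF_d)\Rightarrow N(0,\Lambda),\qquad\Lambda=qJVJ^\top+\Gamma(F_d). \tag{11}
$$
Since $n=O(N)$, (9) and (10) allow us to apply (d) to $F_{\hat d}$. This gives $\hat\Gamma(F_{\hat d})\to\Gamma(F_d)$, and so
$$
\hat\Lambda:=q\hat J\hat V\hat J^\top+\hat\Gamma(F_{\hat d})\to\Lambda . \tag{12}
$$

Part 3 is the second coordinate of (11) together with the $(2,2)$ entry of (12).

For part 4, apply the delta method to (11) with the map $(x,y)\mapsto x/y$, whose gradient at $(u\eta,u)$ is $w$. The limiting variance is
$$
w^\top\Lambda w=q\,e^\top Ve+w^\top\Gamma(F_d)w .
$$
The stated estimator is $\hat w^\top\hat\Lambda\hat w$, which converges to this variance by (12). ∎

## References

1. Y. F. Atchadé, Kernel estimators of asymptotic variance for adaptive Markov chain Monte Carlo, *Ann. Statist.* 39 (2011), 990–1011.
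2. A. Banerjee and D. Vats, Multivariate strong invariance principles in Markov chain Monte Carlo, arXiv:2211.06855.
3. E. Buta and H. Doss, Computational approaches for empirical Bayes methods and Bayesian sensitivity analysis, *Ann. Statist.* 39 (2011).
4. J. Dedecker and P. Doukhan, A new covariance inequality and applications, *Stochastic Process. Appl.* 106 (2003).
5. H. Doss and A. Tan, Estimates and standard errors for ratios of normalizing constants from multiple Markov chains via regeneration, *J. R. Stat. Soc. B* 76 (2014).
6. C. J. Geyer, Estimating normalizing constants and reweighting mixtures in Markov chain Monte Carlo, Technical Report 568, School of Statistics, University of Minnesota (1994).
7. R. D. Gill, Y. Vardi and J. A. Wellner, Large sample theory of empirical distributions in biased sampling models, *Ann. Statist.* 16 (1988).
8. G. L. Jones, On the Markov chain central limit theorem, *Probab. Surv.* 1 (2004).
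9. J. Kuelbs and W. Philipp, Almost sure invariance principles for partial sums of mixing $B$-valued random variables, *Ann. Probab.* 8 (1980).
10. X. S. Li, B. Van Koten, A. R. Dinner and E. H. Thiede, Understanding the sources of error in MBAR through asymptotic analysis, arXiv:2203.01227.
11. S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, Springer (1993).
12. A. Pengel, J. Yang and Z. Zhou, Gaussian approximation and output analysis for high-dimensional MCMC, arXiv:2407.05492.
13. E. Rio, *Théorie asymptotique des processus aléatoires faiblement dépendants*, Springer (2000).
14. V. Roy and E. Evangelou, Selection of proposal distributions for multiple importance sampling, arXiv:1805.00829.
15. V. Roy, A. Tan and J. M. Flegal, Estimating standard errors for importance sampling estimators with multiple Markov chains, *Statist. Sinica* 28 (2018), 1079–1101; arXiv:1509.06310. Statements and numbering refer to the version dated August 2016.
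16. A. Tan, H. Doss and J. P. Hobert, Honest importance sampling with multiple Markov chains, *J. Comput. Graph. Statist.* 24 (2015).
17. Y. Vardi, Empirical distributions in selection bias models, *Ann. Statist.* 13 (1985).
18. D. Vats, J. M. Flegal and G. L. Jones, Multivariate output analysis for Markov chain Monte Carlo, *Biometrika* 106 (2019); arXiv:1512.07713.
19. R. Yokoyama, Moment bounds for stationary mixing sequences, *Z. Wahrsch. Verw. Gebiete* 52 (1980).
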